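\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\ord}{\operatorname{ord}}

\title[Closed formulae in invariant theory]{On closed formulae for the sequences\\ of arbitrary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The multiplicities of an irreducible representation in the tensor powers of a representation $V$ form a P-recursive sequence. Bostan, Tirrell, Westbury and Zhang expressed the generating function through Gaussian hypergeometric functions for one family of representations of $G_2$ and one of $SL(3)$. We find all representations, reducible or not, of the simple groups of rank two for which this is possible. For $G_2$ they are those whose character is a polynomial in the seven-dimensional character. In all other cases the generating function cannot even be obtained by solving second order linear differential equations. In rank at least four there are no examples.
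\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a simply connected simple complex algebraic group, let $V$ be a non-trivial finite-dimensional representation with character $\chi_V$, and let $\lambda$ be a dominant weight. We write $a_{V,\lambda}(k)$ for the multiplicity of $V_\lambda$ in $\otimes^kV$ and put
\[ A_{V,\lambda}(t)=\sum_{k\geqslant0}a_{V,\lambda}(k)\,t^k . \]
We always assume that this series is not zero.

Bostan, Tirrell, Westbury and Zhang \cite{BTWZ} considered two families with $\lambda=0$. Index the irreducible characters by their dimensions. Then the \emph{octant sequences} come from the characters $\chi_7+j$ of $G_2$, and the \emph{quadrant sequences} from the characters $\chi_3+\bar\chi_3+j$ of $SL(3)$. For these families they found differential equations of order three and solved them in terms of ${}_2F_1$. Our main result determines exactly how far this extends in rank two. The two notions of solvability are defined in \S\ref{sec:closed}.

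\begin{figure}[h]
\begin{tabular}{c|l}
$G$ & $u$ \\ \hline
$G_2$ & $\chi_7$ \\
$Sp(4)$ & $a\chi_4+b\chi_5$, \quad $a\chi_5+b\chi_{10}$ \\
$SL(3)$ & $a\chi_3+b\bar\chi_3$, \quad $a\chi_8+b\chi_{10}$, \quad $a\chi_8+b\bar\chi_{10}$
\end{tabular}
\caption{The basic class functions; $a$ and $b$ are constants.}\label{fig:list}
\end{figure}

\begin{thm}\label{thm:main}
Let $G$ have rank two and let $V$ and $\lambda$ be arbitrary. The following are equivalent:
\begin{enumerate}
\item $A_{V,\lambda}$ has a hypergeometric closed formula;
\item $A_{V,\lambda}$ is solvable by second order equations;
\item $\chi_V$ is a polynomial in one of the functions $u$ of Figure~\ref{fig:list}.
\end{enumerate}
\end{thm}

In particular the answer is independent of $\lambda$, and for $G_2$ it is $\chi_V\in\bZ[\chi_7]$. For example, there is no closed formula for $\chi_{14}$, for $\chi_{27}$ or for $\chi_7+\chi_{14}$, but there is one for $\chi_{14}+\chi_{27}=\chi_7^2-\chi_7-1$.

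Equations of order three are rarer still.

\begin{cor}\label{cor:order}
Let $G$ have rank two. If $A_{V,\lambda}$ is annihilated by a non-zero operator of order at most three over $\bC(t)$, then $\chi_V$ is a polynomial of degree one in a function of Figure~\ref{fig:list}.
\end{cor}

In rank one the generating functions are algebraic; see \cite[\S2]{BTWZ}. The first step in the proof of Theorem~\ref{thm:main} also settles the higher ranks.

\begin{thm}\label{thm:high}
If $G$ has rank at least four, then $A_{V,\lambda}$ is never solvable by second order equations.
\end{thm}

Thus the question is answered for every representation of every simple group whose rank is not three. We do not treat rank three.

Besides \cite{BTWZ}, the closest earlier results are explicit formulae for individual representations. They concern the distribution of the trace, whose moments are the $a_{V,0}(k)$; see Lachaud \cite{Lachaud} for $Sp(4)$ and Evans and Pugh \cite{EP} for $G_2$. The implication (3)$\Rightarrow$(1) uses the mechanism of \cite{BCHKP} and \cite{BTWZ}: the level curves of the character are elliptic.

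The substance of Theorem~\ref{thm:main} is (2)$\Rightarrow$(3). Large genus is not by itself an obstruction, since periods of curves of higher genus can satisfy second order equations, as in the example of van Hoeij, van Straten and Zudilin \cite{HSZ}. Moreover, a reducible character can have many equal critical values and can be very degenerate along its Newton polygon, so genericity arguments do not apply.

In \S\ref{sec:mon} we attach an irreducible monodromy representation to $V$. Monodromy was used to study constant terms by Duistermaat and van der Kallen \cite{DK}, and the positive critical point that we use is Galkin's conifold point \cite{Galkin}. In \S\ref{sec:two} we show that (2) forces the weight polygon to be regular, and that a level curve, divided by the rotations in the Weyl group, maps to an elliptic curve with degree one or two. Degree two occurs only for $SL(3)$ and is the subject of \S\ref{sec:hex}.

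\section{Invariant theory}

In this section we write the sequences as constant terms and say what a closed formula is.

Let $r\geqslant2$ be the rank, $W$ the Weyl group, and $M$ the lattice generated by the weights of $V$. It contains the roots and $\lambda$. On the torus $T=\operatorname{Hom}(M,\bC^*)$ we have the Laurent polynomials
\[ f=\chi_V=\sum_m c_mx^m,\qquad
\Delta=\frac1{|W|}\,\chi_{V_\lambda}(x^{-1})\prod_{\alpha}(1-x^\alpha), \]
where $\alpha$ runs over all roots. By Weyl's integration formula, $a_{V,\lambda}(k)$ is the constant term $\CT(\Delta f^k)$. Let $\omega$ be the invariant $r$-form $\bigwedge dx_i/x_i$ and let $\Gamma\subset T$ be the compact torus. Then
\[ F(z):=z^{-1}A_{V,\lambda}(z^{-1})=\frac1{(2\pi i)^r}\int_\Gamma\frac{\Delta\,\omega}{z-f}. \]

The Newton polytope $P$ of $f$ has the origin in its interior. On the positive real points $T_+$ the function $f$ is proper, and strictly convex in logarithmic coordinates. Its minimum $d=\dim V$ is attained at $1$ and is non-degenerate. For $z>d$ we therefore have a sphere
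\[ \delta_z=\{x\in T_+ : f(x)=z\} \]
of dimension $n=r-1$. Since the weights generate $M$, the only point of $\Gamma$ with $f=d$ is $1$.

\subsection{Closed formulae}\label{sec:closed}

\begin{defn}
Consider finite towers of differential fields over $\bC(t)$, with constants $\bC$. A step may adjoin an algebraic element, an integral, or the exponential of an integral.

A function has a \emph{hypergeometric closed formula} if it lies in such a tower when we may also adjoin solutions of Gauss's equation, evaluated at algebraic functions of $t$.

It is \emph{solvable by second order equations} if it lies in such a tower when we may also adjoin solutions of any homogeneous linear equation of order two over the preceding field.
\end{defn}

The first property implies the second. By Singer \cite{Singer}, the second implies that every simple factor of the Lie algebra of the differential Galois group of the minimal operator is $\mathfrak{sl}_2$. The function $F$ is a period, so its minimal operator has regular singularities. Its Galois group is then the Zariski closure of the monodromy group acting on the span of the branches of $F$.

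\begin{proof}[Proof of (3)$\Rightarrow$(1) in Theorem~\ref{thm:main}]
Each $u$ in Figure~\ref{fig:list} is supported in a polygon with one interior point, in either the weight lattice or the root lattice. So the components of its level curves have geometric genus at most one. Their images in $T$ are the components of the curves $Z_z=\{f=z\}$.

The periods of a family of elliptic curves are algebraic if the invariant $j$ is constant. Otherwise they are algebraic multiples of solutions of the equation for ${}_2F_1(\frac1{12},\frac5{12};1;\cdot)$, evaluated at $1728/j$.

The branches of $F$ span a subquotient of $H_2(T\setminus Z_z)$. By the Gysin sequence, each composition factor either has finite monodromy or occurs in the first homology of the smooth completion of $Z_z$. After adjoining algebraic functions and the above periods, the Galois group is therefore unipotent, and $F$ is obtained by integrations.
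\end{proof}

\section{Monodromy}\label{sec:mon}

In this section the rank is arbitrary. We construct a composition factor of the monodromy of $F$ and describe it when $F$ is solvable by second order equations.

Choose a smooth projective variety $Y\supset T$, with normal crossing boundary, on which $f$ extends to a morphism to $\bP^1$. Let $X_z$ be the fibre over a general $z$; it may be disconnected. Put $Z_z=X_z\cap T$. The form $\omega$ has logarithmic poles, and only along toric divisors. Along these $f$ has a pole. So $\eta=\omega/df$ is holomorphic on $X_z$.

Let $H=H^n(X_z,\bC)$, with intersection form $\langle\,,\rangle$ and Hodge norm $\|\cdot\|$. We identify cycles with their classes. The class $\delta$ of $\delta_z$ is non-zero because $\eta$ is a volume form on $\delta_z$.

Take a large real base point. Let $S$ be the monodromy around $\infty$. Let $S_d$ be the monodromy around $d$, reached along the real axis with small detours if necessary. Let $N$ and $N_d$ be the logarithms of their unipotent parts. We use the following facts \cite{Deligne,Schmid,PS}.
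\begin{itemize}
\item The monodromy representation on $H$ is semisimple, and its invariants are the image of $H^n(Y)$. The Lie algebra of its Zariski closure is semisimple. This Lie algebra and the isotypic components of $H$ are compatible with the Hodge decomposition.
\item The limit mixed Hodge structure at $\infty$ has $W_0=N^nH$. The map $H^n(f^{-1}(\infty))\to H$ is a morphism of mixed Hodge structures onto the $S$-invariants.
\item In any algebraic family, $N^{k+1}=0$ on the $k$-th cohomology.
\item Near a point with unipotent monodromy, the Hodge metric in a frame of the canonical extension is bounded above and below by powers of the logarithm of the local parameter.
\end{itemize}

\subsection{Two cycles}
Let $L\subset H$ be the span of the monodromy orbit of $\delta$.

\begin{prop}\label{prop:L}
The $S$-invariant vectors of $N^nH$ are the multiples of a rational vector $\gamma\in N^nL$, and
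\[ S_d\gamma=\gamma+\delta,\qquad S_d\delta=(-1)^r\delta . \]
The representation $L$ is irreducible and is a variation of Hodge substructures of $H$.
\end{prop}

\begin{proof}
Put $X=Y\setminus f^{-1}(\infty)$. Since the cohomology of $Y$ is pure,
\[ W_0H^n(f^{-1}(\infty))\cong W_0H^r_c(X). \]
Since $\dim(X\setminus T)<r$, we have $W_0H_c^r(X\setminus T)=0$. So $W_0H^r_c(X)$ is the image of $H^r_c(T)$, which is spanned by $\Gamma$. Let $\gamma$ be the corresponding vector of $H$. By strictness it spans the $S$-invariants of $N^nH$. By construction, Leray's tube map
\[ H\to H^r(Y,X_z)\cong H_r(Y\setminus X_z) \]
sends $\gamma$ to $\Gamma$. The kernel of this map is the space of monodromy invariants.

As $z$ turns around $d$, the cycle $\Gamma$ needs to be deformed only near the Morse point $1$. There $\delta_z$ is the vanishing sphere, and $\Gamma$ meets $T_+$ transversally in one point. By the local Picard--Lefschetz formulae, $S_d\delta=(-1)^r\delta$, and $\Gamma$ changes by the tube over $\pm\delta$. Choosing the sign of $\gamma$, we find that $S_d\gamma-\gamma-\delta$ is invariant. It is also orthogonal to the invariants, since $\delta_z$ bounds in $Y$. So it is zero. In particular $\gamma\neq0$.

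Compose $N^n$ with the projection onto the generalised $1$-eigenspace of $S$. This operator is a polynomial in $S$ and has image $\bC\gamma$. In a decomposition of $H$ into irreducibles it is non-zero on exactly one summand. That summand has multiplicity one and contains $\gamma$, hence also $\delta$. So it is $L$.
\end{proof}

\begin{prop}\label{prop:factor}
The representation $L$ is a subquotient of the span of the branches of $F$.
\end{prop}

\begin{proof}
By the preceding proof, the variation of $F$ around $d$ is a non-zero multiple of $I(z)=\int_{\delta_z}\Delta\eta$. We first show that $N^nI\neq0$. Consider
\[ \int_d^\infty z^{-s}I(z)\,dz=\int_{T_+}\Delta f^{-s}\omega . \]
A smooth fan refining the normal fan of $P$ cuts $T_+$ into cubes $(0,1]^r$. On each cube $f=\tilde f\prod y_i^{-h_i}$, where $h_i>0$ and $\tilde f$ is a polynomial which is positive on the closed cube. Expand $\tilde f^{-s}$ by Taylor's formula. For an integer $k\geqslant0$, the cube contributes $\CT(\Delta f^k)/\prod h_i$ to the coefficient of $(s+k)^{-r}$. So there is a pole of order $r$. The expansion of $I$ at infinity therefore involves $\log^nz$, as claimed.

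Let $\tilde L\subset H_n(Z_z)$ be spanned by the orbit of $\delta_z$. It maps onto $L$, and also onto the span $\mathcal I$ of the branches of $I$. The kernel $K$ of the first map is a subquotient of
\[ H_{n+1}(X_z,Z_z)\cong H^{n-1}(X_z\setminus Z_z), \]
so $N^nK=0$. Thus $K$ does not map onto $\mathcal I$. The quotient of $\mathcal I$ by the image of $K$ is a non-zero quotient of $L$, so it is $L$.
\end{proof}

\subsection{Second order equations}
Let $\fg$ be the Lie algebra of the Zariski closure of the monodromy on $L$. It contains $N$ and $N_d$. By Proposition~\ref{prop:factor}, solvability by second order equations implies that
\begin{equation}\label{eq:hyp}
\fg \text{ is a sum of ideals } \fg_j\cong\mathfrak{sl}_2 .
\end{equation}
\emph{We assume \eqref{eq:hyp} for the rest of the paper.} We work on the universal cover of the base. Let $E_j$ be the standard representation of $\fg_j$, and let $L=\bigoplus L_i$ be the isotypic decomposition under $\fg$. It is orthogonal. We write $\gamma_i$ and $\delta_i$ for the components of $\gamma$ and $\delta$.

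\begin{lemma}\label{lem:tensor}
Each component has the form
\[ L_i=\Big(\bigotimes\nolimits_j \operatorname{Sym}^{a_j}E_j\Big)\otimes R,\qquad \sum\nolimits_j a_j=n. \]
The $E_j$ which occur are real variations of Hodge structure of weight one, and $R$ is constant and real of type $(0,0)$. Call $(\bigotimes v_j^{a_j})\otimes w$ \emph{pure} if the $v_j$ and $w$ are real. Then all components of all monodromy translates of $\gamma$ are pure.
\end{lemma}

\begin{proof}
Each $\fg_j$ inherits a Hodge decomposition. It is defined over $\bR$ because the Weil operator is a Cartan involution. If it has type $(0,0)$, it is compact. Otherwise, by Griffiths transversality, it has types $(1,-1),(0,0),(-1,1)$, and $E_j$ is a real variation of weight one. The component $N_j$ of $N$ vanishes when $\fg_j$ is compact.

Take a component $L_i$ on which $N^n\neq0$. The sum of the $a_j$ with $N_j\ne0$ is at least $n$. The Hodge indices lie between $0$ and $n$. So this sum is $n$, the multiplicity space $R$ has a single Hodge type, and any other ideal acting on $L_i$ is compact.

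Suppose there were such an ideal. As $N$ is rational, the same argument would apply to all its Galois conjugates. Their sum would be a compact ideal defined over $\bQ$. A subgroup of finite index in the monodromy group preserves a lattice in it, and so acts on it through a finite group. This contradicts the definition of $\fg$.

So $L_i$ has the stated form, and the real vectors of $N^nL_i$ are pure. Finally, the monodromy permutes the components transitively and acts on $\fg$ by real automorphisms, so it preserves purity.
\end{proof}

\subsection{Higher rank}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Let $n\geqslant3$ and $z=d+\varepsilon$. Restriction from the limit mixed Hodge structure at $d$ to the $n$-th cohomology of the Milnor fibre at $1$ is a morphism. Its target has type $(\lceil n/2\rceil,\lceil n/2\rceil)$; see \cite{PS}. This holds whatever other singularities $X_d$ has. So $\delta$ annihilates the $q$-th step of the limit Hodge filtration for $q>\lceil n/2\rceil$. By the norm estimates, for some $c>0$,
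\begin{equation}\label{eq:small}
\|\delta^{q,n-q}\|=O(\varepsilon^{c})\,\|\delta\|\qquad (q>\lceil n/2\rceil).
\end{equation}

At a given $z$, choose unit vectors $b_j\in E_j^{1,0}$. A pure vector can be written as
\[ \bigotimes\nolimits_j(b_j+\theta_j\bar b_j)^{a_j}\otimes w,\qquad |\theta_j|=1, \]
with $w$ complex. Up to fixed positive constants, its orthogonal coordinates are the $\theta^kw$, of type $(n-|k|,|k|)$, where $k$ is a multi-index.

If $n$ is odd, then $S_d^l\gamma=\gamma+l\delta$ for all $l$. Pure vectors form a closed cone, so each $\delta_i$ is pure. Hence $\|\delta\|=O(\|\delta^{n,0}\|)$, contrary to \eqref{eq:small}.

If $n$ is even, we use that $\delta_i$ is a difference of two pure vectors. We have
\[ |\theta^kw-\theta'^kw'|\leqslant(1+|k|)\,|w-w'|+\sum\nolimits_jk_j|\theta_jw-\theta_j'w'| . \]
Hence $\|\delta\|=O(\|\delta^{n,0}\|+\|\delta^{n-1,1}\|)$. As $n\geqslant4$, this again contradicts \eqref{eq:small}.
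\end{proof}

\section{Rank two}\label{sec:two}

From now on $r=2$, so $X_z$ is a curve. In this section we determine the weight polygon and prove Theorem~\ref{thm:main} for $G_2$ and $Sp(4)$.

\subsection{Blocks}
The operator $S$ permutes the non-zero $\gamma_i$. The sum over an orbit is an $S$-invariant vector of $NH$, so there is only one orbit. We index it by $\bZ/e\bZ$, with $S\gamma_i=\gamma_{i+1}$. By Lemma~\ref{lem:tensor}, the $\fg$-module $B_i$ generated by $\gamma_i$ is a real variation of Hodge structure of rank two. We call the $B_i$ the \emph{blocks}.

Since $\delta=N_d\gamma$, we have $\delta=\sum_{i\in\bZ/e\bZ}\delta_i$ with $\delta_i=N_d\gamma_i\in B_i$. The real form $\langle N_dx,x\rangle$ is semidefinite with null space $\ker N_d$. So the numbers $\kappa_i=\langle\delta_i,\gamma_i\rangle$ are all non-negative or all non-positive, and $\kappa_i=0$ only if $\delta_i=0$. On $B_i$ we have $Nx=c\langle x,\gamma_i\rangle\gamma_i$, with $c\ne0$ independent of $i$. Hence
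\begin{equation}\label{eq:corr}
\langle\delta,S^jN\delta\rangle=c\sum\nolimits_i\kappa_i\kappa_{i+j}.
\end{equation}

Let $\eta_i$ be the holomorphic form in $B_i$ with $\langle\eta_i,\gamma_i\rangle=1$. By the nilpotent orbit theorem, $\|\eta_i\|^2\asymp\log|z|$ as $z\to\infty$. Also, for every holomorphic form $\xi$ on $X_z$,
\begin{equation}\label{eq:period}
\int_{\delta_z}\xi=\sum_i\langle\xi,\gamma_i\rangle\,\langle\eta_i,\delta_i\rangle,
\qquad \langle\eta_i,\delta_i\rangle=c'\kappa_i\log z+O(1),
\end{equation}
where $c'\neq0$.

\begin{lemma}\label{lem:point}
There is a non-zero $m_0\in M$ with $em_0\in P$.
\end{lemma}

\begin{proof}
We may assume $e\geqslant2$. Let $\xi$ be the sum of the $e$ continuations of $z^{1/e-1}\eta_0$ around infinity. It is single-valued there, and $\|\xi\|^2\asymp|z|^{2/e-2}\log|z|$. So $\xi\wedge df/f$ is square integrable near $f^{-1}(\infty)$, and hence holomorphic there. In other words, $\xi\wedge df$ is a local section of the vector bundle $\mathcal E=(f_*K_Y)(\infty)$.

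The surface $Y$ is rational, so $H^0(K_Y)=H^1(K_Y)=0$. Thus $f_*K_Y$ has no cohomology, and $\mathcal E$ is trivial. Take the global section of $\mathcal E$ with the same value at $\infty$ as $\xi\wedge df$. It is $q\omega$ for a Laurent polynomial $q$, and $q\omega-\xi\wedge df$ is holomorphic near $f^{-1}(\infty)$. Therefore
\[ \int_{|f|\leqslant R}|q\omega|^2\asymp R^{2/e}\log R . \]
For constant $q$ this integral would be $O(\log^2R)$. So $q$ contains a monomial $x^{m_0}$ with $m_0\ne0$.

Let $\nu$ be least with $m_0\in\nu P$. The domain of integration contains the region where $|x^m|\leqslant R/d$ for all weights $m$. By Parseval's formula, the integral over this region is at least a positive constant times $R^{2\nu}$. So $\nu\leqslant1/e$.
\end{proof}

\subsection{The curve at infinity}\label{sec:infty}
For an edge $E$ of $P$, let $\ell_E$ be its lattice length and $h_E$ its lattice distance from the origin, which we call its \emph{height}. For a vertex $v$, let $h_v$ be the largest integer dividing $v$ in $M$. In suitable monomial coordinates, the terms of $f$ on $E$ are $y^{h_E}p_E(x)$. The Laurent polynomial $p_E$ has roots $x_i\in\bC^*$ with multiplicities $k_i$, and $\sum k_i=\ell_E$. It is real and has no positive root.

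Construct $Y$ from a smooth toric surface by blowing up over these roots. After a base change at $z=\infty$ and normalisation, the fibre becomes a reduced nodal curve $X_\infty$. It consists of the following pieces.
\begin{itemize}
\item For each edge, the smooth completion $C_E$ of $\hat y^{h_E}p_E(x)=1$, where $\hat y=yz^{-1/h_E}$. It may be disconnected.
\item For each vertex, $h_v$ chains of rational curves joining the two adjacent curves $C_E$. A chain may be a single node. The chains are indexed by the limit $\zeta$ of $(c_v/z)^{1/h_v}x^{v/h_v}$, which is an $h_v$-th root of unity.
\item Components lying over the roots $x_i$. We need no information on these.
\end{itemize}
The circle $\delta_z$ tends to a loop $\delta_\infty$. This loop follows the arc $x>0$, $\hat y>0$ of each $C_E$, and the chains with $\zeta=1$.

Let $\gamma_v$ be the vanishing cycle of the chain at $v$ with $\zeta=1$, oriented so that $\langle\delta,\gamma_v\rangle=1$. By the Picard--Lefschetz formula, $N\delta=\pm\sum n_v\gamma_v$ with all $n_v>0$. The monodromy $S$ permutes the $h_v$ chains at $v$ cyclically. Hence
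\begin{equation}\label{eq:vert}
\langle\delta,S^jN\delta\rangle=\pm\sum_{v\,:\,h_v\mid j}n_v .
\end{equation}
By \eqref{eq:corr}, the values at $j=0$ and $j=e$ agree. So \emph{every $h_v$ divides $e$}.

\begin{lemma}\label{lem:limit}
Let $\xi_\infty$ be a section of the dualising sheaf of $X_\infty$ with no pole on $\delta_\infty$. Suppose that $\xi_\infty$ has no poles at all, or that $\delta$ lies in a single block. Then $\int_{\delta_\infty}\xi_\infty=0$.
\end{lemma}

\begin{proof}
Let $t$ be the local parameter after the base change. Extend $\xi_\infty$ to a section $\xi$ of the relative dualising sheaf. The residues on $\delta_\infty$ vanish, so $\int_{\delta_z}\xi$ tends to $\int_{\delta_\infty}\xi_\infty$.

Each $\gamma_i\in NH$ is a combination of vanishing cycles of nodes. So $\langle\xi,\gamma_i\rangle$ is holomorphic in $t$, and its value at $t=0$ is a combination of residues. In the first case this value is zero. In the second case \eqref{eq:period} has only one term and is bounded, so the value is zero for that term. In both cases $\int_{\delta_z}\xi=O(t\log t)$.
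\end{proof}

\begin{cor}\label{cor:branch}
The cover $x\colon C_E\to\bP^1$ has at most two branch points.
\end{cor}

\begin{proof}
The holomorphic forms on $C_E$ have a basis consisting of forms
\[ \hat y^{\,l}x^j\prod\nolimits_i(x-x_i)^{\lfloor lk_i/h_E\rfloor}\,dx . \]
Each of these is positive on the arc $x>0$, $\hat y>0$. Extended by zero to $X_\infty$, it would contradict Lemma~\ref{lem:limit}. So the components of $C_E$ are rational. A cyclic cover of the line by a rational curve has at most two branch points.
\end{proof}

\subsection{Weight polygons}
Let $W^+$ be the group of rotations in $W$. Its order is $3$, $4$ or $6$. For the invariant metric, $M$ is a square lattice when the order is $4$ and a hexagonal lattice otherwise.

\begin{prop}\label{prop:polygon}
We have $P=eP'$, where $P'$ is a regular lattice triangle, square or hexagon whose edges have height one. Moreover, $\delta$ lies in a single block.
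\end{prop}

\begin{proof}
Let $\Theta$ be the convex hull of $W^+m_0$. Then $e\Theta\subset P$, so $h_E\geqslant e$ for every edge.

Suppose that $\ell_E<h_E$. Then every root of $p_E$ is a branch point. By Corollary~\ref{cor:branch}, one of $0$ and $\infty$ is not. This says that $h_v=h_E$ for an end $v$ of $E$, and we know that $h_v$ divides $e$. Thus every edge satisfies
\begin{equation}\label{eq:alt}
\ell_E\geqslant h_E\qquad\text{or}\qquad h_E=e .
\end{equation}

Normalise the shortest vectors of $M$ to have length one. Let $\sigma$ be the squared length of the primitive vector along $E$. The lines through the edges $W^+E$ bound a regular polygon $\Pi\supset P$. Its sides have lattice length $3h_E/\sigma$, $2h_E/\sigma$ or $h_E/\sigma$, according as $|W^+|=3$, $4$ or $6$.

Suppose $\sigma>1$ for some edge. Then $\sigma\geqslant2$ in the square lattice and $\sigma\geqslant3$ in the hexagonal one. So the sides of $\Pi$ have lattice length at most $h_E$. If $\ell_E\geqslant h_E$, then $P=\Pi$. If $h_E=e$, then $\Pi/e$ has normalised area at most $|W^+|$ and contains $\Theta$, which has normalised area at least $|W^+|$. So $P=\Pi$ again. In both cases the sides have lattice length exactly $h_E$. Then $P/h_E$ is a triangle or a square whose vertices are shortest vectors.

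Now suppose $\sigma=1$ for all edges. Either $P=\Pi$, or $|W^+|=3$ and $P$ is an equiangular hexagon with alternating heights $h_1\leqslant h_2$. In the second case the edges of height $h_2$ have length $2h_1-h_2$. If $h_1<h_2$, then \eqref{eq:alt} gives $h_2=e\leqslant h_1$, which is absurd. So $P$ is regular. Divided by its height, it is the lattice triangle of side three, the square of side two or the hexagon of side one.

In every case $P=hP'$ with $P'$ as stated. Then $h_v=h_E=h$ for all vertices and edges. So $h$ divides $e$ and $h\geqslant e$, that is, $h=e$. By \eqref{eq:corr} and \eqref{eq:vert}, $\sum\kappa_i\kappa_{i+j}=0$ unless $e$ divides $j$. All these products are non-negative, so only one $\kappa_i$ is non-zero.
\end{proof}

The possible $W$-invariant polygons $P'$ are as follows.
\begin{itemize}
\item For $G_2$, the polygon of $\chi_7$.
\item For $Sp(4)$, those of $\chi_4$ and $\chi_5$ in the weight lattice, and of $\chi_5$ and $\chi_{10}$ in the root lattice.
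\item For $SL(3)$, those of $\chi_3$, $\bar\chi_3$ and $\chi_3+\bar\chi_3$ in the weight lattice, and of $\chi_8$, $\chi_{10}$ and $\bar\chi_{10}$ in the root lattice.
\end{itemize}
So an invariant Laurent polynomial with polygon $P'$ is a polynomial of degree one in a function of Figure~\ref{fig:list}.

\begin{proof}[Proof of Corollary~\ref{cor:order}]
By Proposition~\ref{prop:factor}, $\dim L\leqslant3$. Since $L$ is symplectic, $\dim L=2$. So \eqref{eq:hyp} holds, $e=1$ and $P=P'$.
\end{proof}

\subsection{Elliptic curves}\label{sec:ell}
The Stein factorisation of $f\colon Y\to\bP^1$ passes through a rational curve. This curve has only one point over $\infty$, for otherwise $f$ would be a function of a monomial. Hence $f=\Phi(g)$, where $\Phi$ is a polynomial and $g$ is a Laurent polynomial whose general level curve is irreducible.

The function $g$ is constant on each $\delta_z$, so it is $W$-invariant. Its Newton polygon is $sP'$, where $s=e/\deg\Phi$ is an integer. \emph{To prove Theorem~\ref{thm:main} it remains to show that $s=1$.}

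Let $X'$ be the quotient by $W^+$ of the component of $X_z$ containing $\delta_z$. Number the blocks so that $\delta\in B_0$; then $B_0$ is spanned by $\delta$ and $N\delta$. The group $W$ acts on $\delta$, and hence on $L$, by the sign character. The operator $S^{\deg\Phi}$ preserves each component of $X_z$. So $H^1(X')$ contains the $s$ blocks $B_{j\deg\Phi}$, and
\begin{equation}\label{eq:genus}
\operatorname{genus}(X')\geqslant s .
\end{equation}

\begin{prop}\label{prop:map}
Let $D$ be the number of vertices of $P$ divided by $|W^+|$. Each of these $s$ blocks is the pull-back of the first cohomology of an elliptic curve, under a map from $X'$ of degree $D$.
\end{prop}

\begin{proof}
The numbers $n_v$ are all equal. For a triangle or a square this follows by symmetry. For a hexagon the toric surface is smooth, and at every corner $f$ has the local form $(t_1t_2)^{-e}$. So $B_0$ is spanned by $\delta$ and $\sum_v\gamma_v$.

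These are the pull-backs of two integral cycles on $X'$. One is the circle $\delta'=\delta_z/W^+$. The other is the sum $\gamma'$ of the images of one $\gamma_v$ from each $W^+$-orbit. We have $\langle\delta',\gamma'\rangle=D$.

Integrating the harmonic forms dual to $\delta'$ and $\gamma'$ gives a map $\pi\colon X'\to\bR^2/\bZ^2$ of degree $D$. The complex span of these two forms contains a non-zero holomorphic form. So $\pi$ is holomorphic for a suitable complex structure on the torus. For the other blocks, apply powers of $S^{\deg\Phi}$ to $\delta'$ and $\gamma'$.
\end{proof}

If $D=1$, then $X'$ has genus one and \eqref{eq:genus} gives $s=1$. This proves Theorem~\ref{thm:main} unless $G=SL(3)$ and $P$ is a hexagon.

\section{Hexagons}\label{sec:hex}

In this section we finish the proof of Theorem~\ref{thm:main}. Now $G=SL(3)$, $D=2$ and $\ell_E=h_E=e$ for all edges. We suppose that $s\geqslant2$ and derive a contradiction.

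The curve $X'$ is a double cover of an elliptic curve in two different ways. The Castelnuovo--Severi inequality \cite{Stich} gives
\begin{equation}\label{eq:CS}
\operatorname{genus}(X')\leqslant 2\cdot1+2\cdot1+(2-1)(2-1)=5 .
\end{equation}

\subsection{Edges}
A root of multiplicity less than $e$ is a branch point. So by Corollary~\ref{cor:branch}, up to a monomial factor,
\[ p_E=(x+a)^{\theta e}(x+b)^{(1-\theta)e},\qquad 0<\theta<1 . \]
Either $a$ and $b$ are positive, or they are complex conjugates and $\theta=\frac12$. We call $E$ \emph{perfect} if $a=b$.

\begin{lemma}\label{lem:edges}
One of the following holds.
\begin{enumerate}
\item All edges are perfect.
\item $M$ is the root lattice and, up to a monomial factor, every $p_E$ is $(x^2+c_Ex+1)^{e/2}$ with $c_E\neq\pm2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ and $v'$ be the ends of $E$. The function
\[ (c_v/z)^{1/e}x^{v/e}+(c_{v'}/z)^{1/e}x^{v'/e} \]
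restricts to a rational function $\psi_E$ on $C_E$. It takes the value $\zeta$ where the chain indexed by $\zeta$ is attached. On the positive arc,
\[ \psi_E=\frac{x+a^\theta b^{1-\theta}}{(x+a)^\theta(x+b)^{1-\theta}} . \]

Orient the edges cyclically. The forms $(\psi_E-1)\,dx/x$ are regular over $-a$ and $-b$, and have opposite residues at the two ends of each chain. They extend to a section of the dualising sheaf of $X_\infty$ which vanishes on the chains with $\zeta=1$. By Lemma~\ref{lem:limit},
\[ \sum\nolimits_E J_E=0,\qquad J_E=\int_0^\infty(\psi_E-1)\,\frac{dx}x . \]

If $E$ is perfect, then $J_E=0$. If $a\neq b$ are positive, then $J_E<0$ by H\"older's inequality. If they are not real, then $\psi_E=(x+|a|)/|x+a|$ and $J_E>0$.

In the weight lattice the six edges form one $W$-orbit, so all are perfect. In the root lattice they form two orbits, so all are perfect or none is. There each edge is reversed by a reflection, so $p_E$ is palindromic. If $a\ne b$, this forces $ab=1$ and $\theta=\frac12$.
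\end{proof}

\subsection{Perfect edges}
In this subsection we exclude case (1). Put $u=\sum_vc_v^{1/e}x^{v/e}$. This function is real and $W$-invariant, and $f$ agrees with $u^e$ on the boundary of $P$.

\begin{lemma}\label{lem:holo}
For general $z$, the forms $u\eta$ and $u^2\eta$ are holomorphic on $X_z$.
\end{lemma}

\begin{proof}
The points at infinity of $X_z$ lie over the roots of the $p_E$. At such a root, let $t$ be a monomial defining the toric boundary. Then $t$ and $tu$ are local coordinates. Up to units,
\[ \omega=du\wedge dt,\qquad f-z=\prod_{j=1}^e\big(u-u_j(t)\big), \]
where the $u_j$ are Puiseux series of order greater than $-1$. On the branch $u=u_i$, the quotient $\eta/dt$ has order
\[ \rho=-\sum_{j\neq i}\ord(u_i-u_j). \]

We claim that $\ord(u_i-u_j)\leqslant\rho$ for all $j\neq i$. Let $\rho^*$ be the largest of these orders. By the lemma of Kuo and Lu \cite{KL}, $\partial f/\partial u$ has a root $u^*$ with $\ord(u^*-u_i)\geqslant\rho^*$. Along $u^*$, the function $f-z$ has order at least $\rho^*-\rho$. The finitely many roots $u^*$ do not depend on $z$, so for general $z$ this order is not positive. This proves the claim.

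If $\ord u_i\geqslant0$, there is nothing to prove, since $\eta$ is holomorphic. So let $\ord u_i=-\beta$ with $0<\beta<1$. Let $k$ be the number of roots with the same leading term as $u_i$, including $u_i$ itself. Since $\beta$ is not an integer, conjugation produces at least $k$ further roots. Every root with a different leading term has $\ord(u_i-u_j)\leqslant-\beta$. Hence
\[ -\rho\leqslant(k-1)\rho-k\beta, \]
that is, $\rho\geqslant\beta$. So $u\eta/dt$ and $u^2\eta/dt$ have order at least $-\beta>-1$. Both forms are therefore regular on the normalised branch.
\end{proof}

Take $z$ large and real, and let $\iota$ be the involution of the double cover $\pi$ in Proposition~\ref{prop:map}. We first show that $\iota$ preserves the circle $\delta'$. Complex conjugation fixes $\delta'$ pointwise and reverses the orientation of $X'$. So it changes the sign of the harmonic form dual to $\delta'$, and this form vanishes along $\delta'$. Thus $\pi$ maps $\delta'$ to a circle, with degree $\langle\delta',\gamma'\rangle=2$. So $\delta'$ is the whole preimage of that circle, and $\iota$ preserves it with its orientation.

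Let $\bar u$ and $\upsilon$ be the mean and the variance of $u$ on $\delta_z$, for the probability measure proportional to $\eta$. Put $U=u-\bar u$. If $\upsilon=0$, then $X'$ is a quotient of a component of a level curve of $u$. Its genus is then at most one, contrary to \eqref{eq:genus}. So $\upsilon>0$.

By Lemma~\ref{lem:holo}, the forms $U\eta$ and $(U^2-\upsilon)\eta$ are holomorphic on $X'$. Their periods on $\delta'$ vanish. The $\iota$-invariant holomorphic form has non-zero period on $\delta'$, so both forms are anti-invariant. Their ratio $U-\upsilon/U$ is then invariant, which means that
\[ (U-\iota^*U)\,(U\cdot\iota^*U+\upsilon)=0 . \]

If $U=\iota^*U$, then $\eta$ is anti-invariant, although its period on $\delta'$ is not zero. So $U\cdot\iota^*U=-\upsilon$. But $U$ is real with mean zero on $\delta'$, so it vanishes at some point of $\delta'$, and $\iota^*U$ is finite there. This contradiction excludes case (1).

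\subsection{Conics}
In this subsection we exclude case (2). The edge polynomials of $g$ are $(x^2+c_Ex+1)^{s/2}$, so $s$ is even.

Apply the description in \S\ref{sec:infty} to $g$, using a $W$-equivariant model. Each $C_E$ splits into $s/2$ conics, and each conic meets the chains indexed by a pair $\pm\zeta$. So the dual graph contains $s/2$ disjoint hexagons with doubled sides, each stable under $W^+$. The quotient of one of them has two vertices and four edges, and so three independent cycles. Hence $X'$ has genus at least $3s/2$. By \eqref{eq:CS}, $s=2$.

After an affine change of $g$, we now have
\[ g=u^2+cu+a\chi_3^3+b\bar\chi_3^3,\qquad u=\chi_3\bar\chi_3 . \]
The two values of $c_E$ are $2+a$ and $2+b$, so $ab\neq0$.

The edge polynomials have simple roots. So all level curves are smooth along the toric boundary. By Kouchnirenko's theorem \cite{Kou}, the critical points of $g$ are isolated, and their Milnor numbers add up to the normalised area $24$.

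The fixed points of $W^+$ in $T$ are $1$ and the two points where $\chi_3=\bar\chi_3=0$. The first is a Morse point of $f$, and hence of $g$. At the other two, $\chi_3$ and $\bar\chi_3$ are local coordinates, and $g$ has type $A_1$ or $D_4$. Every other critical point lies in an orbit of size three, so its Milnor number is at most $8$. All the singularities are therefore simple. Simple curve singularities have log canonical threshold greater than $\frac12$; see \cite{AGV}. So for every $w_0$, the function $|g-w_0|^{-2\tau}$ is locally integrable for some $\tau>\frac12$.

The holomorphic forms on $g=w$ which transform by the sign character are spanned by $\omega/dg$ and $u\omega/dg$. So the sign part of the cohomology is $B_0\oplus B_{e/2}$. These two blocks are not isomorphic under $\fg$, so the monodromy in the $w$-line permutes them. The monodromy at infinity exchanges them. Hence so does the monodromy around some finite point $w_0$. Put $\varepsilon=w-w_0$.

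Consider a non-zero family of such forms which is single-valued and of moderate growth near $w_0$. It can be written as
\[ \varepsilon^k\big(\alpha(\varepsilon)+\beta(\varepsilon)u\big)\,\omega/dg,\qquad k\in\bZ, \]
where $\alpha$ and $\beta$ are holomorphic and do not both vanish at $0$. Up to logarithmic factors its norm has size $|\varepsilon|^\rho$ for some $\rho$. Integrating near a general point of the curve $g=w_0$ gives $\rho\leqslant k$. The integrability of $|g-w_0|^{-2\tau}$ gives $\rho\geqslant k+\tau-1$. Hence
\[ \rho\in\left(-\tfrac12,0\right]+\bZ . \]

Now multiply the components of $\omega/dg$ in the two blocks by $\sqrt\varepsilon$ and $-\sqrt\varepsilon$. The result is again single-valued, and its exponent exceeds that of $\omega/dg$ by exactly $\frac12$. The two exponents cannot both lie in $(-\frac12,0]+\bZ$. This excludes case (2).

Thus $s=1$, and the proof of Theorem~\ref{thm:main} is complete. \qed

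\begin{thebibliography}{99}

\bibitem{AGV} V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko, \emph{Singularities of differentiable maps}, Vols.~I and II, Birkh\"auser, 1985 and 1988.

\bibitem{BCHKP} A.~Bostan, F.~Chyzak, M.~van Hoeij, M.~Kauers and L.~Pech, \emph{Hypergeometric expressions for generating functions of walks with small steps in the quarter plane}, European J. Combin. 61 (2017), 242--275.

\bibitem{BTWZ} A.~Bostan, J.~Tirrell, B.~W. Westbury and Y.~Zhang, \emph{On some combinatorial sequences associated to invariant theory}, European J. Combin. 105 (2022).

\bibitem{Deligne} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem{DK} J.~J. Duistermaat and W.~van der Kallen, \emph{Constant terms in powers of a Laurent polynomial}, Indag. Math. 9 (1998), 221--231.

\bibitem{EP} D.~E. Evans and M.~Pugh, \emph{Spectral measures for $G_2$}, arXiv:1404.1863.

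\bibitem{Galkin} S.~Galkin, \emph{The conifold point}, arXiv:1404.7388.

\bibitem{HSZ} M.~van Hoeij, D.~van Straten and W.~Zudilin, \emph{A hyperelliptic saga on a generating function of the squares of Legendre polynomials}, arXiv:2306.04921.

\bibitem{Kou} A.~G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976), 1--31.

\bibitem{KL} T.-C. Kuo and Y.-C. Lu, \emph{On analytic function germs of two complex variables}, Topology 16 (1977), 299--310.

\bibitem{Lachaud} G.~Lachaud, \emph{On the distribution of the trace in the unitary symplectic group and the distribution of Frobenius}, arXiv:1506.06482.

\bibitem{PS} C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures}, Springer, 2008.

\bibitem{Schmid} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973), 211--319.

\bibitem{Singer} M.~F. Singer, \emph{Solving homogeneous linear differential equations in terms of second order linear differential equations}, Amer. J. Math. 107 (1985), 663--696.

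\bibitem{Stich} H.~Stichtenoth, \emph{Algebraic function fields and codes}, second edition, Springer, 2009.

\end{thebibliography}

\end{document}
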